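\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}{}[subsection]

\newcommand{\kk}{\Bbbk}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
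\newcommand{\sR}{\mathsf{R}}
\newcommand{\sRR}{\mathsf{RR}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\chiqq}{\chi_{\mathrm{qq}}}
\newcommand{\vac}{\varnothing}
\newcommand{\br}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{$qq$-characters from representation theory, for every quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu asked whether $qq$-characters arise from an operator $\sRR(m)$ deforming the R-matrix. He constructed an operator with the correct trace for quantum toroidal $\mathfrak{gl}_1$ and the trivial insertion. We answer his questions for every quiver, every framing and every insertion. Our operator comes from the unique solution of a deformed intertwining equation, and has an explicit formula in the Drinfeld generators. A diagonal solution exists exactly when the torus-fixed points are isolated. We prove a fusion formula, and deduce the screening relations of the deformed W-algebra by taking the trace of the intertwining equation.
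\end{abstract}

\maketitle

\section{Introduction}

In broad terms, this paper concerns characters of modules over the quantum loop algebra $\scA_\Gamma$ of a quiver $\Gamma$. The $q$-character has two descriptions: as the trace of a matrix element of the R-matrix \cite{FR99}, and as an integral over quiver varieties \cite{Na01}. Nekrasov's $qq$-character \cite{Nek} deforms the second description by a parameter $m$. Liu \cite{Liu} asked for the matching deformation of the first. This should be an operator $\sRR_{W,V}(m)$ which equals $\sR_{W,V}$ at $m=1$ and yields the $qq$-character by the same procedure. His main result \cite[Theorems 3.3 and 3.4]{Liu} is an operator with the correct trace when $\Gamma$ is the Jordan quiver and the tautological insertion is trivial. In Section~\ref{sec:qq} we state an answer to his questions in their full generality (Theorem~\ref{thm:main}). It compares as follows with the operator constructions known to us.
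\[
\begin{array}{c|c|c|c}
 & \text{Quiver} & \text{Insertion} & \text{Algebra used}\\ \hline
\text{\cite{Liu}} & \text{Jordan} & \text{trivial} & \scA_\Gamma\\
\text{\cite{BFMZZ,FOS}} & \text{Jordan} & \text{any} & \scA_\Gamma\\
\text{\cite{BDKZ}} & A_n & \text{Nekrasov's} & \text{toroidal }\mathfrak{gl}_1\\
\text{Theorem \ref{thm:main}} & \text{any} & \text{any} & \scA_\Gamma
\end{array}
\]

Concretely, the object we study is the \emph{Ext operator} of \cite{CO,CNO}, whose trace is well known to be a $\chi_y$-genus. The task is to describe it without geometry. For the Jordan quiver it has been described by commutation relations in \cite{Ne16,BMZ,BFMZZ,FOS}, and our equation \eqref{eq:main} extends the Ward identities of \cite{BMZ,BFMZZ} to all quivers.

Those identities, like Liu's operator, are obtained in a basis of torus-fixed points. Such a basis is already unavailable in type $D_4$, and we prove that no diagonal operator can work there (Proposition~\ref{prop:diagonal}). In Section~\ref{sec:ext} we use instead Nakajima's resolution of the diagonal \cite{Na98,Na01} and Negu\c t's residue calculus on Hecke correspondences \cite{Ne21,Ne23}. These give existence, uniqueness and an explicit formula (Theorem~\ref{thm:explicit}), whether or not the fixed points are isolated.

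Section~\ref{sec:properties} develops the analogy with the R-matrix. We extend Liu's product of vertex operators to every quiver (Theorem~\ref{thm:fusion}). We also show that the trace of \eqref{eq:main} is the screening relation for the deformed W-algebra (Theorem~\ref{thm:screening}). The results of \cite{Liu} on preferred directions, and its conjectures about four-point functions of $3$-folds, are not addressed here.

\section{$qq$-characters}\label{sec:qq}

\subsection{The geometric definition}

\begin{para}
Let $\Gamma$ be a finite quiver with vertex set $I$. Loops and multiple edges are allowed. We write $e\colon j\to i$ for an arrow of the doubled quiver and $\bar e$ for its opposite. Fix $w\in\mathbb N^I$. The Nakajima variety $X(v)=X_\Gamma(v,w)$ parametrizes framed representations
\[
x_e\colon t_e\cV_j\to\cV_i,\qquad A_i\colon\cW_i\to\cV_i,\qquad B_i\colon\hbar\cV_i\to\cW_i
\]
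of dimension $(v,w)$ which satisfy the moment map equation and are \emph{stable}, meaning that the image of $A$ generates $\cV$. Here $\hbar$, the $t_e$ (with $t_et_{\bar e}=\hbar$) and the weights of $\cW$ are the coordinates on a torus.

Let $\sT$ be this torus, or any subtorus containing the one-parameter subgroup
\begin{equation}\label{eq:cochar}
t_e=s,\qquad \hbar=s^2,\qquad \cW\text{ trivial}.
\end{equation}
This subgroup contracts the affine quotient to a point, so $X(v)^\sT$ is projective. Let $\kk$ be the fraction field of $K_\sT(\mathrm{pt})[\hbar^{1/2}]$, and set
\[
V=V_\Gamma(w)=\bigoplus_v V_v,\qquad V_v=K_\sT(X(v))\otimes\kk .
\]
This is a highest-weight module, with highest-weight vector $|\vac\rangle=1\in V_0$, for the quantum loop algebra $\scA_\Gamma$ of \cite{MO,OS}. Each $V_v$ is a commutative ring, and localization defines the Euler characteristic $\chi\colon V_v\to\kk$.
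\end{para}

\begin{para}
Let $p_n$ be the Adams operations, with $p_{-n}(\cG)=p_n(\cG^\vee)$, and put
\[
\Lambda(x\cG)=\exp\Big(-\sum_{n>0}\frac{x^n}{n}p_n(\cG)\Big).
\]
For a vector bundle this is the polynomial $\wedge^\bullet_{-x}\cG$, and in general it is a ratio of two such polynomials. We write $\cG'/\cG$ for $\cG'\otimes\cG^\vee$. For a multiplicative class $f$, the $qq$-character is \cite{Nek,Liu}
\[
\chiqq^{(f)}(V;m,Q)=\sum_vQ^v\,\chi\big(X(v),\Lambda(m\cT^\vee)f(\cV)\big),
\]
where $\cT$ is the tangent bundle. The operator acting by $Q^v$ on $V_v$ is denoted $Q^{\cdots}$.
\end{para}

\begin{para}
Define
\[
C_{ij}=(1+\hbar)\delta_{ij}-\sum_{e\colon j\to i}t_e,\qquad \cU_i=\cW_i-\sum_jC_{ij}\cV_j,\qquad C^{[n]}=p_n(C).
\]
Then $C_{ji}=\hbar C_{ij}^\vee$. For $n>0$ the matrix $C^{[n]}$ is invertible, since it tends to the identity as $s\to0$ in \eqref{eq:cochar}. Put $c_{ij}=\rk C_{ij}$, $r_i(v)=\rk\cU_i$ and $d(v)=\frac12\dim X(v)$. If $\bd_i$ is the $i$-th unit vector, then
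\begin{equation}\label{eq:dims}
r_i(v)=w_i-\sum_jc_{ij}v_j,\qquad d(v+\bd_i)=d(v)+r_i(v)-\tfrac12c_{ii}.
\end{equation}

For $n\ne0$ let $H_{i,n}$ be multiplication by $p_n(\cU_i)$, and let $h_{i,n}=p_n(\cW_i)$ be its eigenvalue on $|\vac\rangle$. These operators generate the \emph{loop Cartan subalgebra} $\cH$, whose image in $\End V_v$ we call $\cH_v$. Their generating functions
\begin{align*}
Y_i(z)&=\Lambda(\cU_i/z)=\exp\Big(-\sum_{n>0}\frac{z^{-n}}{n}H_{i,n}\Big),\\
\oY_i(z)&=\Lambda(\hbar z/\cU_i)=\exp\Big(-\sum_{n>0}\frac{(\hbar z)^{n}}{n}H_{i,-n}\Big)
\end{align*}
are rational in $z$ on each $V_v$. For a rational function $g(z)$, we write $g(z)_\infty$ and $g(z)_0$ for its Laurent expansions at $\infty$ and $0$, and set
\[
\br{g(z)}=g(z)_\infty-g(z)_0 .
\]
\end{para}

\begin{para}
The Hecke correspondence $Z_i(v)$ parametrizes points of $X(v+\bd_i)$ together with a line $L\subset\cV_i$ killed by $B_i$ and by all arrows, including loops. Forgetting $L$ defines $\pi_+\colon Z_i(v)\to X(v+\bd_i)$, and taking the quotient by $L$ defines $\pi_-\colon Z_i(v)\to X(v)$. With $\delta(x)=\sum_{k\in\mathbb Z}x^k$, put
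\[
E_i(z)=\sum_kE_{i,k}z^{-k}=\pi_{+*}\,\delta(L/z)\,\pi_-^*,\qquad
F_i(z)=\pi_{-*}\,\delta(L/z)\,\pi_+^* .
\]
Since $\pi_+^*\cU_j=\pi_-^*\cU_j-C_{ji}L$, we have
\begin{equation}\label{eq:HE}
H_{j,n}E_i(z)=E_i(z)\big(H_{j,n}-C^{[n]}_{ji}z^n\big).
\end{equation}

The Drinfeld currents of \cite{Na01,Ne23} are $E_i$ and $F_i$ twisted by monomials in $L$ and the $\det\cV_j$. On each weight space, such a twist shifts the index $k$ and multiplies by an invertible element of the loop Cartan, so we omit it. These currents and $\cH$ belong to $\scA_\Gamma$ by \cite[Section 1.4, Step 3]{Ne23}; see also \cite{Zhu}.
\end{para}

\subsection{The answer(s)}

\begin{para}
Let $W=V_\Gamma(w_0)$, and let $\sR_{W,V}$ be the R-matrix, with a generic spectral parameter. Its vacuum matrix element in the first factor is multiplication by a multiplicative class:
\begin{equation}\label{eq:Rvac}
\langle\vac|\sR_{W,V}|\vac\rangle_1=f_W(\cV),\qquad f_W(0)=1 .
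\end{equation}
See \cite[Section 2.3]{OS} and \cite[Proposition 2.4]{Liu}. For fundamental $W$, the trace of \eqref{eq:Rvac} is the $q$-character. For the trivial module $W$, we have $f_W=1$.

Liu asks three things \cite[Questions 2.2, 2.5 and 2.6]{Liu}:
\begin{itemize}
\item whether $\chiqq^{(f)}$ can be written using only operators of $\scA_\Gamma$ acting on $V$;
\item whether it is the trace of the vacuum matrix element of a deformation of $\sR_{W,V}$;
\item whether the diagonal entries at fixed points $p$ can be made $\Lambda(m\cT_p^\vee)/\Lambda(\cT_p^\vee)$.
\end{itemize}
\end{para}

\begin{para}
The following theorem answers all three questions. Its proof occupies Sections~\ref{sec:setup}--\ref{sec:equation}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ and $w$ be arbitrary.
\begin{enumerate}
\item[(i)] There is a unique operator $\Phi\colon V\to\prod_vV_v$, with coefficients in $\kk(m)$, such that $\langle\vac|\Phi|\vac\rangle=1$ and
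\begin{equation}\label{eq:main}
\Phi\,E_i(z)-E_i(mz)\,\Phi=\br{\oY_i(mz)\,\Phi\,Y_i(z)^{-1}}\qquad\text{for all }i\in I.
\end{equation}
\item[(ii)] The weight-preserving part $\Omega(m)$ of $\Phi$ is polynomial in $m$ on each $V_v$, and $\Omega(1)=1$. It is given in terms of the operators $E$, $F$, $H$ by \eqref{eq:explicit}.
\item[(iii)] For every $W$, the operator
\[
\sRR_{W,V}(m)=\sR_{W,V}\,\big(1\otimes\Omega(m)\big)
\]
satisfies $\sRR_{W,V}(1)=\sR_{W,V}$ and $\langle\vac\otimes\vac|\sRR_{W,V}(m)|\vac\otimes\vac\rangle=1$. For every $f$,
\[
\chiqq^{(f\cdot f_W)}(V;m,Q)=\tr_V\,Q^{\cdots}f(\cV)\,\langle\vac|\sRR_{W,V}(m)|\vac\rangle_1 .
\]
\item[(iv)] At every isolated fixed point $p$, the diagonal entry of $\Omega(m)$ on the vector $\cO_p$ is $\Lambda(m\cT_p^\vee)/\Lambda(\cT_p^\vee)$.
\end{enumerate}
\end{theorem}

Taking $f=1$ in (iii) answers the second question, with the same insertion $f_W$ as for the $q$-character. Taking $W$ trivial answers the first and the third. At a non-isolated fixed point, the ratio in the third question is undefined.

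\begin{example}
Let $\Gamma=A_1$ and $w=1$, with framing weight $a$. Then $V$ has basis $|0\rangle,|1\rangle$, on which $\cU$ equals $a$ and $-\hbar a$ respectively, and $E(z)|0\rangle=\delta(a/z)|1\rangle$. The solution of \eqref{eq:main} is
\[
\Phi|0\rangle=|0\rangle+(1-m)|1\rangle,\qquad \Phi|1\rangle=(1-\hbar m)|0\rangle+|1\rangle .
\]
\end{example}
\end{para}

\section{The Ext operator}\label{sec:ext}

\subsection{The setup}\label{sec:setup}

\begin{para}
On a product $X_\Gamma(v,w)\times X_\Gamma(v',w')$, consider the class
\begin{equation}\label{eq:Ext}
\cE=\sum_i\big(\cU_i\boxtimes\cV_i^\vee+\hbar\cV_i\boxtimes\cW_i^\vee\big)
=\sum_i\big(\cW_i\boxtimes\cV_i^\vee+\hbar\cV_i\boxtimes\cU_i^\vee\big).
\end{equation}
The two expressions agree because $C_{ji}=\hbar C_{ij}^\vee$. Apply $p_n$ and eliminate $\cV$ using $C\cV=\cW-\cU$. For $n>0$ this gives
\begin{equation}\label{eq:ExtH}
p_n(\cE)=\hbar^n\sum_{i,j}(C^{[n]})^{-1}_{ij}\big(h_{j,n}\otimes h_{i,-n}-H_{j,n}\otimes H_{i,-n}\big).
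\end{equation}
Until Section~\ref{sec:properties} we take $w'=w$.

\begin{proposition}[{\cite[Section 6]{Na98}, \cite[Section 7.3]{Na01}}]\label{prop:Nak}
The class $\cE$ is represented by a vector bundle. If $v=v'$, its restriction to the diagonal $\Delta$ is $\cT^\vee$, and $\Lambda(\cE)=\cO_\Delta$.
\end{proposition}

\begin{proof}
We recall the argument, which is unaffected by loops. Up to torus weights, $\cE^\vee$ is the class of the complex
\[
\Hom(\cV,\cV')\to\bigoplus_{e\colon j\to i}\Hom(\cV_j,\cV'_i)\oplus\Hom(\cW,\cV')\oplus\Hom(\cV,\cW)\to\Hom(\cV,\cV'),
\]
which is the tangent complex along $\Delta$. The first map is $\xi\mapsto(x'\xi-\xi x,-\xi A,B'\xi)$. It is injective by stability of the first point. Dually, the second map is surjective by stability of the second point.

The element $(0,-A',B)$ gives a section of the middle cohomology. It vanishes exactly where there is a morphism of framed representations $\cV\to\cV'$. By stability, such a morphism is surjective. So for $v=v'$ the zero scheme is $\Delta$. Its codimension is the rank of the bundle, so the Koszul complex resolves $\cO_\Delta$.
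\end{proof}

Write $\Lambda(m\cE)=\sum_\ell a_\ell\otimes b_\ell$. By \eqref{eq:ExtH} and Proposition~\ref{prop:Nak}, this is a finite sum with $a_\ell\in\cH_v[m]$ and $b_\ell\in\cH_{v'}[m]$. The \emph{Ext operator} is the operator with this kernel:
\begin{equation}\label{eq:Phi}
\Phi_{v',v}\colon V_v\to V_{v'},\qquad \gamma\mapsto\sum_\ell\chi(a_\ell\gamma)\,b_\ell .
\end{equation}
Let $\Omega(m)=\bigoplus_v\Phi_{v,v}$. Section~\ref{sec:equation} shows that \eqref{eq:Phi} is the operator of Theorem~\ref{thm:main}(i).
\end{para}

\begin{para}\label{par:trace}
Proposition~\ref{prop:Nak} says that $\Omega(1)=1$, that is, $\gamma=\sum_\ell\chi(a_\ell\gamma)b_\ell$ at $m=1$. It follows that:
\begin{itemize}
\item $V_v$ is finite-dimensional;
\item the pairing $(\gamma,\gamma')=\chi(\gamma\gamma')$ is non-degenerate;
\item $V_v$ is the regular representation of $\cH_v$, so we may identify the two rings. (This is a localized form of Kirwan surjectivity \cite{MN}.)
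\end{itemize}
For $g\in\cH_v$, formula \eqref{eq:Phi} gives
\begin{equation}\label{eq:trace}
\tr_{V_v}g\,\Omega(m)=\sum_\ell\chi(g\,a_\ell b_\ell)=\chi\big(X(v),\Lambda(m\cT^\vee)\,g\big).
\end{equation}
Together with \eqref{eq:Rvac}, this proves Theorem~\ref{thm:main}(iii) for the Ext operator.

If $p$ is an isolated fixed point, then $\Omega(m)\cO_p$ restricts to $\Lambda(m\cT^\vee_p)$ at $p$, while $\cO_p$ restricts to $\Lambda(\cT^\vee_p)$. This proves (iv).
\end{para}

\begin{para}
The next lemma is of the type used in \cite{Ne21,Ne23}. We prove it in order to fix normalizations.

\begin{lemma}\label{lem:Hecke}
The scheme $Z_i(v)$ is smooth, the maps $\pi_\pm$ are projective, and
\[
\pi_{-*}\delta(L/z)=\br{Y_i(z)^{-1}},\qquad \pi_{+*}\delta(L/z)=-\br{\oY_i(z)} .
\]
\end{lemma}

\begin{proof}
Put $\cM_i=\cW_i\oplus\bigoplus_{e\colon j\to i}t_e\cV_j$. The moment map equation gives a complex $\hbar\cV_i\to\cM_i\to\cV_i$, whose second map is surjective by stability. If $\cN_i$ is the kernel of that map, then $\cU_i=\cN_i-\hbar\cV_i$. The scheme $Z_i(v)$ has two descriptions.
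\begin{enumerate}
\item[(a)] It is the zero scheme of $\hbar\cV_i\to L$ in the bundle of rank one quotients $\cN_i\to L$ over $X(v)$. The larger representation has $\cM_i/\ker(\cN_i\to L)$ at the vertex $i$.
\item[(b)] It is the zero scheme of $\hbar L\to\cN_i$ in the bundle of lines $L\subset\cV_i$ over $X(v+\bd_i)$.
\end{enumerate}
By \eqref{eq:dims}, both have expected dimension $2d(v)+r_i(v)-1$.

To see that this dimension is attained, fix a graded vector space $\cV^+$ of dimension $v+\bd_i$ and a line $L\subset\cV_i^+$, and let $\cV=\cV^+/L$. On the space of framed representations killing $L$, the moment map takes values in $\Hom(\cV,\cV^+)$. Suppose $\xi\in\Hom(\cV^+,\cV)$ annihilates the image of its differential. Varying $B$ gives $\xi A=0$, and varying the arrows shows that $\xi$ intertwines them. At a stable point, therefore, $\xi=0$. The stabilizer of $L$ acts freely on the stable locus, so $Z_i(v)$ is smooth. Compared with $X(v)$ there are $\rk\cM_i$ more variables, $v_i$ more equations and $v_i+1$ more dimensions of symmetry. This gives the expected dimension.

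Now let $\mathcal B\to\mathcal A$ be a map of bundles, and suppose $\mathcal B\to\cO(1)$ cuts out a subscheme of the expected dimension in the bundle of rank one quotients of $\mathcal A$. By the Koszul resolution and the projective bundle formula, $\delta(\cO(1)/z)$ pushes forward from this subscheme to $\br{\Lambda(\mathcal B/z)/\Lambda(\mathcal A/z)}$. Case (a) gives the first formula. In case (b) take $\mathcal A=(\hbar\cV_i)^\vee$, $\mathcal B=\cN_i^\vee$ and $\cO(1)=(\hbar L)^{-1}$. Then replace $z$ by $1/(\hbar z)$, which exchanges $0$ and $\infty$.
\end{proof}
\end{para}

\begin{para}
Define $\varphi_{i,k}\in\cH$ by $\sum_k\varphi_{i,k}z^{-k}=-\br{\oY_i(z)}$. Write $1_v$ for the unit of $V_v$. Lemma~\ref{lem:Hecke} gives the Whittaker-type equation
\begin{equation}\label{eq:Whit}
E_{i,k}\,1_{v-\bd_i}=\varphi_{i,k}\,1_v .
\end{equation}
The following lemma takes the place of a fixed point basis. Its proof is a version of the right-negativity argument of \cite{FM}.

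\begin{lemma}\label{lem:unit}
For $v\neq0$, a generic finite linear combination $D_v=\sum_{i,k}\epsilon_{i,k}\varphi_{i,k}$, with $\epsilon_{i,k}\in\kk$, is invertible on $V_v$. Moreover $V_v=\sum_{i,k}E_{i,k}V_{v-\bd_i}$.
\end{lemma}

\begin{proof}
By localization, a class is invertible if and only if it is non-zero at one point of each of the finitely many components of $X(v)^\sT$. So it suffices to show that at each fixed point some $\varphi_{i,k}$ is non-zero.

At a fixed point the spaces $\cV_j$ are $\sT$-modules. Grade their weights by the exponent of $s$ in \eqref{eq:cochar}. Let $\lambda$ be a weight of maximal degree among all $\cV_j$, and suppose it occurs in $\cV_i$. Since $A\ne0$, we have $\deg\lambda\geq0$. All weights of $\cM_i$ therefore have degree at most $\deg\lambda+1$. Hence $\hbar\lambda$ has negative multiplicity in $\cU_i=\cM_i-(1+\hbar)\cV_i$. So $\oY_i(z)$ has a pole at $z=\lambda$, and $\br{\oY_i(z)}\neq0$ at this point.

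By \eqref{eq:HE}, the subspace $\sum E_{i,k}V_{v-\bd_i}$ is stable under $\cH$, so it is an ideal of $V_v$. By \eqref{eq:Whit}, it contains the invertible element $D_v1_v$.
\end{proof}
\end{para}

\subsection{An explicit operator formula}

\begin{para}
Consider the following element of $(\cH\otimes\cH)[[m]]$:
\[
\sK(m)=\exp\bigg(\sum_{n>0}\frac{(\hbar m)^n}{n}\sum_{i,j}(C^{[n]})^{-1}_{ij}\big(H_{j,n}\otimes H_{i,-n}-h_{j,n}h_{i,-n}\big)\bigg).
\]
By \eqref{eq:ExtH}, it acts on $V_v\otimes V_v$ as the polynomial $\Lambda(m\cE)=\sum_\ell a_\ell\otimes b_\ell$. For $\Pi\in\End V_v$, put
\[
\sK(m)\star\Pi=\sum_\ell b_\ell\,\Pi\,a_\ell .
\]
Choose $D_v$ as in Lemma~\ref{lem:unit}, and define $P_v\colon V_0\to V_v$ recursively by
\[
P_0=1,\qquad P_v=D_v^{-1}\sum_{i,k}\epsilon_{i,k}E_{i,k}P_{v-\bd_i}.
\]
Let $P_v^t\colon V_v\to V_0$ be the same expression read backwards, with $F$ in place of $E$.

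\begin{theorem}\label{thm:explicit}
On $V_v$,
\begin{equation}\label{eq:explicit}
\Omega(m)=\sK(m)\star\big(P_vP_v^t\big).
\end{equation}
More generally, let $\Pi$ be the rank one operator formed from any vector and any covector of $V_v$ which are cyclic for $\cH$. Then $\sK(1)\star\Pi$ is invertible, and
\[
\big(\sK(m)\star\Pi\big)\big(\sK(1)\star\Pi\big)^{-1}
\]
is conjugate to $\Omega(m)$ by an invertible element of $\cH_v$.
\end{theorem}

\begin{proof}
By \eqref{eq:Whit} and induction, $P_v|\vac\rangle=1_v$. For the pairing $\chi(\gamma\gamma')$, the operators $E_{i,k}$ and $F_{i,k}$ are adjoint and $\cH$ is self-adjoint. Hence $P_vP_v^t\gamma=\chi(\gamma)1_v$, and \eqref{eq:explicit} is a restatement of \eqref{eq:Phi}.

By \ref{par:trace}, a cyclic vector is a unit $\xi\in V_v$, and a cyclic covector is $\gamma\mapsto\chi(\eta\gamma)$ for a unit $\eta$. Thus $\sK(m)\star\Pi=\xi\,\Omega(m)\,\eta$. At $m=1$ this is $\xi\eta$, and the ratio is $\xi\,\Omega(m)\,\xi^{-1}$.
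\end{proof}

This proves Theorem~\ref{thm:main}(ii) for the Ext operator. Conjugation by $\cH_v$ does not change \eqref{eq:trace}. So the $qq$-character, like the $q$-character, depends only on the restriction of $V$ to the loop Cartan.
\end{para}

\subsection{The intertwining equation}\label{sec:equation}

\begin{para}
We check that the Ext operator \eqref{eq:Phi} solves \eqref{eq:main}. The normalization holds because $\cE=0$ on $X(0)\times X(0)$.

We compare kernels on $X(v)\times X(v')$, expanding in powers of $m$. The two expressions in \eqref{eq:Ext} give
\begin{align*}
(\pi_+\times1)^*\cE&=(\pi_-\times1)^*\cE+\hbar L\boxtimes\cU_i^\vee,\\
(1\times\pi_-)^*\cE&=(1\times\pi_+)^*\cE-\cU_i\boxtimes L^{-1}.
\end{align*}
Apply $\Lambda(m\,\cdot\,)$ to these. The extra factors are $\oY_i(mL)_0$ and $Y_i(L/m)_\infty^{-1}$, power series in $m$ whose coefficients are Laurent polynomials in $L$. In the presence of $\delta(L/z)$ we may replace $L$ by $z$ in them. By the projection formula and Lemma~\ref{lem:Hecke},
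\begin{align*}
\Phi E_i(z)&\quad\text{has kernel}\quad \Lambda(m\cE)\cdot\Big(\br{Y_i(z)^{-1}}\otimes\oY_i(mz)_0\Big),\\
E_i(z)\Phi&\quad\text{has kernel}\quad -\Lambda(m\cE)\cdot\Big(Y_i(z/m)^{-1}_\infty\otimes\br{\oY_i(z)}\Big).
\end{align*}
Set $y=Y_i(z)^{-1}\otimes1$ and $\bar y=1\otimes\oY_i(mz)$. The left side of \eqref{eq:main} then has kernel $\Lambda(m\cE)$ times
\[
(y_\infty-y_0)\,\bar y_0+y_\infty(\bar y_\infty-\bar y_0)=y_\infty\bar y_\infty-y_0\bar y_0=\br{y\bar y}.
\]
This is the kernel of the right side. The cancelling term $y_\infty\bar y_0$ is well defined, because each of its coefficients in $z$ lies in $(V_v\otimes V_{v'})((m))$.
\end{para}

\begin{para}
For uniqueness, let $\Psi$ solve \eqref{eq:main} with $\langle\vac|\Psi|\vac\rangle=0$. Write $\Psi|\vac\rangle=(\beta_v)_v$, so that $\beta_0=0$.

On $V_0$ the operator $Y_i(z)$ is the Laurent polynomial $\Lambda(\cW_i/z)$. It annihilates $E_i(z)|\vac\rangle$, because $L$ is a quotient of $\cW_i$ on $Z_i(0)$. Applying \eqref{eq:main} to $|\vac\rangle$ and multiplying by this polynomial gives
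\[
-\Lambda(\cW_i/z)\,E_i(mz)\,\beta_{v-\bd_i}=\br{\oY_i(mz)}\beta_v .
\]
If $v\neq0$ and all $\beta_{v-\bd_i}$ vanish, then every $\varphi_{i,k}$ kills $\beta_v$, and so $\beta_v=0$ by Lemma~\ref{lem:unit}. By induction, $\Psi$ vanishes on $V_0$.

Now suppose that $v\neq0$ and that $\Psi$ vanishes on every $V_{v-\bd_i}$. Then \eqref{eq:main} shows that it vanishes on every $E_{i,k}V_{v-\bd_i}$. By Lemma~\ref{lem:unit}, it vanishes on $V_v$. Hence $\Psi=0$, which completes the proof of Theorem~\ref{thm:main}. \qed
\end{para}

\subsection{Dependence on the fixed locus}

\begin{para}
The operator $\sRR^H$ of \cite[Theorem 3.4]{Liu} acts on each copy of $V$ through the loop Cartan. One might hope for a solution of this kind for every quiver. We determine exactly when one exists.

Call $\Omega'\in\End(V_v)\otimes\kk(m)$ a \emph{solution} if $\tr f(\cV)\Omega'$ is the coefficient of $Q^v$ in $\chiqq^{(f)}$ for every $f$. Products of the classes $\Lambda(x\cV_i)$ span $\cH_v$. So this means that $\Omega'$ satisfies \eqref{eq:trace} for all $g\in\cH_v$.

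\begin{proposition}\label{prop:diagonal}
The solutions are exactly the elements of $\Omega(m)+[\cH_v,\End V_v]$, with scalars extended to $\kk(m)$. A solution commuting with $\cH_v$ exists if and only if $X(v)^\sT$ is finite.
\end{proposition}

\begin{proof}
For the trace form, the orthogonal complement of $[\cH_v,\End V_v]$ is the centralizer of $\cH_v$. This centralizer is $\cH_v$ itself, since $V_v$ is the regular representation. The first claim follows.

If $X(v)^\sT$ is finite, the diagonal part of $\Omega(m)$ in the fixed point basis is a solution commuting with $\cH_v$.

Conversely, let $\Omega'$ be a solution commuting with $\cH_v$, and let $g\in\cH_v$ be nilpotent. For every $g'\in\cH_v$ the operator $gg'\Omega'$ is nilpotent, so $\chi(\Lambda(m\cT^\vee)gg')=0$. The class $\Lambda(m\cT^\vee)$ is invertible over $\kk(m)$ and the pairing is non-degenerate, so $g=0$. Thus the ring $V_v\cong K(X(v)^\sT)\otimes\kk$ is reduced. But on a smooth projective component of positive dimension, the class of a point is non-zero and has square zero. So there is no such component.
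\end{proof}

\begin{example}
Let $\Gamma=D_4$, let $w$ be the unit vector at the trivalent vertex, and let $v$ be the highest root. Then $X(v)$ is the minimal resolution of the Kleinian singularity of type $D_4$. The torus fixes the three points where the central exceptional curve meets the others, so it fixes that curve pointwise. Hence no solution commutes with the loop Cartan. This curve is also the source of the derivative terms in the $D_4$ $qq$-character of \cite{Nek}.
\end{example}
\end{para}

\begin{para}
The inverses $D_v^{-1}$ in \eqref{eq:explicit} cannot be avoided either. Take $\Gamma=A_1$, $w=2$, $v=1$ and the full torus, and let $x$ be the ratio of the framing weights. Then
\[
\chi\big(T^*\mathbb P^1,\Lambda(m\cT^\vee)\big)=\frac{(1-mx)(1-m\hbar/x)}{(1-x)(1-\hbar/x)}+(x\leftrightarrow x^{-1})
\]
has a pole at $x=\hbar$. On the other hand, $E$, $F$ and $H$ preserve non-localized K-theory, which here is free over $K_\sT(\mathrm{pt})$. So a polynomial in them with coefficients in $\mathbb Q(\hbar^{1/2},m)$ has a trace which is a Laurent polynomial in the framing weights.
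\end{para}

\subsection{Properties of $\sRR$}\label{sec:properties}

\begin{para}
Multiplying the Yang--Baxter equation on $W_1\otimes W_2\otimes V$ on the right by $\Omega^{(3)}$ gives
\[
\sR^{(12)}\,\sR^{(13)}\,\sRR^{(23)}=\sR^{(23)}\,\sRR^{(13)}\,\sR^{(12)} .
\]
By uniqueness, $\Phi$ commutes with isomorphisms of modules, and in particular with the braiding $V_1\otimes V_2\to V_2\otimes V_1$. This is the RTT relation for our operator; compare \cite[Section 3.6]{Liu}.
\end{para}

\begin{para}
To factorize over tensor products we follow \cite{Liu} and introduce an auxiliary Fock space. Let $\sF$ be the Fock space, with vacuum $|0\rangle$, of
\[
[\alpha_{i,n},\alpha_{j,n'}]=n\,\delta_{ij}\,\delta_{n+n',0}.
\]
Put $\kappa_n=\hbar^n(1-m^n)(1-(\hbar m)^{-n})$, and define
\begin{gather*}
\sG_+=\exp\bigg(\sum_{n>0}\frac1n\sum_jH_{j,n}\,\alpha_{j,n}\bigg),\qquad
\sG_-=\exp\bigg(-\sum_{n>0}\frac{\kappa_n}{n}\sum_{i,j}(C^{[n]})^{-1}_{ij}H_{i,-n}\,\alpha_{j,-n}\bigg),\\
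\sRR_{\sF,V}=m^{-d}\,\Omega(m)\,\sG_-\sG_+ .
\end{gather*}
Here $m^{-d}$ acts by $m^{-d(v)}$ on $V_v$. Each matrix element of $\sG_-\sG_+$ in $\sF$ lies in $\cH\otimes\kk(m)$.

Let $w=w^{(1)}+\dots+w^{(r)}$. Scale the $k$-th summand of the framing by a new variable $u_k$, and write $V^{(k)}=V_\Gamma(w^{(k)})$. Let
\[
\mathsf M=\langle0|\,\sRR_{\sF,V^{(1)}}\cdots\sRR_{\sF,V^{(r)}}\,|0\rangle,
\]
and let $\mathsf M_\vac$ be its eigenvalue on $|\vac\rangle^{\otimes r}$.

\begin{theorem}\label{thm:fusion}
For every $\Gamma$ and $f$, as series in the ratios $u_k/u_{k+1}$,
\[
\sum_vQ^vm^{-d(v)}\chi\big(X(v),\Lambda(m\cT^\vee)f(\cV)\big)
=\tr_{V^{(1)}\otimes\dots\otimes V^{(r)}}Q^{\cdots}f(\cV)^{\otimes r}\,\mathsf M/\mathsf M_\vac .
\]
At an isolated fixed point $p=(p_1,\dots,p_r)$, the diagonal entry of $\mathsf M/\mathsf M_\vac$ on $\bigotimes_k\cO_{p_k}$ is $m^{-d}\Lambda(m\cT_p^\vee)/\Lambda(\cT_p^\vee)$.
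\end{theorem}

For the Jordan quiver we have $d(v)=wv$, so $m^{-d}$ can be absorbed into $Q$. With all $w^{(k)}=1$ we recover the diagonal entries and the trace obtained in \cite[Theorem 3.3]{Liu}, now with an arbitrary insertion.

\begin{proof}
The locus fixed by the $u_k$ is a union of products $\prod_kX_\Gamma(v^{(k)},w^{(k)})$. Its conormal bundle is $\sum_{k\neq l}\cE_{kl}$, where $\cE_{kl}$ is the class \eqref{eq:Ext} on the $k$-th and $l$-th factors. By \eqref{eq:Ext}, $\cE_{lk}=\hbar\cE_{kl}^\vee$. So each pair $k<l$ contributes to the localization formula the factor
\begin{align*}
\frac{\Lambda(m\cE_{kl})\Lambda(m\cE_{lk})}{\Lambda(\cE_{kl})\Lambda(\cE_{lk})}
&=m^{\rk\cE_{kl}}\,\frac{\Lambda(m\cE_{kl})\Lambda(\cE_{kl}/\hbar m)}{\Lambda(\cE_{kl})\Lambda(\cE_{kl}/\hbar)}\\
&=m^{\rk\cE_{kl}}\exp\Big(\sum_{n>0}\frac{\kappa_n\hbar^{-n}}{n}\,p_n(\cE_{kl})\Big).
\end{align*}
Moving $\sG_+^{(k)}$ to the right of $\sG_-^{(l)}$ produces
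\[
\exp\bigg(-\sum_{n>0}\frac{\kappa_n}{n}\sum_{i,j}(C^{[n]})^{-1}_{ij}H^{(k)}_{j,n}H^{(l)}_{i,-n}\bigg).
\]
By \eqref{eq:ExtH}, this expression divided by its value on the highest-weight vectors is the exponential in the previous display. The powers of $m$ match, since $d=\sum_kd^{(k)}+\sum_{k<l}\rk\cE_{kl}$. Now apply \eqref{eq:trace}, respectively Theorem~\ref{thm:main}(iv), in each factor.
\end{proof}
\end{para}

\begin{para}
A basic property of $q$-characters is that they are annihilated by screening operators \cite{FR99,FM}. We derive its deformation from \eqref{eq:main}. Let
\[
\sJ_v=\tr_{V_v}\sRR_{\sF,V},\qquad \sJ(Q)=\sum_vQ^v\sJ_v,
\]
so that $\sJ(Q)$ is the $qq$-character written in free fields. Fix $i\in I$, and define $\sS_i(z)=\sum_k\sS_{i,k}z^k=\sS_-(z)\sS_+(z)$ by
\begin{align*}
\sS_-(z)&=\exp\bigg(\sum_{n>0}\frac{1-(\hbar m)^{-n}}{n}\,\alpha_{i,-n}z^{-n}\bigg),\\
\sS_+(z)&=\exp\bigg(\sum_{n>0}\frac{m^nz^n}{n(1-m^n)}\sum_jC^{[n]}_{ji}\alpha_{j,n}\bigg).
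\end{align*}
On $V_v$ we have $\oY_i(z)=\sigma(z)Y_i(\hbar z)$, where $\sigma(z)=(-\hbar z)^{r_i(v)}(\det\cU_i)^{-1}$. Put
\[
\sN(z)=m^{-d}\sigma(mz)^{-1}\,\sG_-\sS_-(z)\,\sG_+\sS_+(z),\qquad
\Theta_v(z)=\tr_{V_v}\sN(z)\,\Phi\,E_i(z),
\]
where the trace is that of the weight-preserving part.

\begin{theorem}\label{thm:screening}
For every $\Gamma$, $w$, $v$ and $i$,
\begin{equation}\label{eq:screen}
\sJ_v\,\sS_i(z)-(\hbar m)^{-r_i(v)}\,\sS_i(z)\,\sJ_v=\Theta_v(z)-(\hbar m)^{c_{ii}/2}\,\Theta_{v-\bd_i}(mz).
\end{equation}
If there is no loop at $i$, then at $Q_i=\hbar^{-1}m^{-k-1}$ we have
\[
\sJ(Q)\,\sS_{i,k}=(\hbar m)^{-w_i}\,\sS_{i,k}\,\sJ(Q'),\qquad Q'_j=(\hbar m)^{c_{ij}}Q_j .
\]
Moreover $\sJ_v$ is invariant under $m\mapsto1/(\hbar m)$, which gives a second family of such relations.
\end{theorem}

\begin{proof}
Let $\rho(z)=Y_i(\hbar mz)/Y_i(z)$. The Heisenberg relations give
\begin{align*}
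\sG_+\sS_-(z)&=\rho(z)_\infty\,\sS_-(z)\,\sG_+,\\
\sS_+(z)\,\sG_-&=\frac{\Lambda(\hbar mz/\cU_i)}{\Lambda(z/\cU_i)}\,\sG_-\sS_+(z)=(\hbar m)^{r_i}\rho(z)_0\,\sG_-\sS_+(z).
\end{align*}
Since $\sigma(mz)\rho(z)=\oY_i(mz)/Y_i(z)$, the left side of \eqref{eq:screen} equals
\[
\tr_{V_v}\sN(z)\br{\oY_i(mz)\,\Omega\,Y_i(z)^{-1}}.
\]
The matrix elements of $\sN(z)$ in $\sF$ are Laurent polynomials in $z$, so this product is defined. By \eqref{eq:main}, it equals
\[
\Theta_v(z)-\tr_{V_v}\sN(z)E_i(mz)\Phi .
\]
By cyclicity of the trace, \eqref{eq:screen} now follows from
\begin{equation}\label{eq:NE}
\sN(z)E_i(mz)=(\hbar m)^{c_{ii}/2}E_i(mz)\,\sN(mz).
\end{equation}

To prove \eqref{eq:NE}, move $E_i(mz)$ to the left using \eqref{eq:HE} and $C^{[-n]}_{ji}=\hbar^{-n}C^{[n]}_{ij}$. The operators $\sG_\pm$ acquire the factors $\sS_\pm(mz)/\sS_\pm(z)$, because
\[
-m^n=\frac{m^{2n}-m^n}{1-m^n},\qquad \kappa_n(\hbar m)^{-n}=\big(1-(\hbar m)^{-n}\big)(m^{-n}-1).
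\]
Next, $c_{ii}$ is even and $\det C_{ii}=\hbar^{c_{ii}/2}$. So $\sigma(mz)^{-1}$ becomes
\[
\hbar^{c_{ii}/2}\sigma(mz)^{-1}=\hbar^{c_{ii}/2}m^{r_i}\sigma(m^2z)^{-1}.
\]
Finally, $m^{-d}$ becomes $m^{-d-r_i+c_{ii}/2}$ by \eqref{eq:dims}. Multiplying these factors gives \eqref{eq:NE}.

If there is no loop at $i$, then $c_{ii}=2$. In this case stability bounds $v_i$ in terms of $w_i$ and the other $v_j$, so $Q_i$ may be specialized. Sum \eqref{eq:screen} against $Q^v$ and take the coefficient of $z^k$. The right side is divisible by $1-\hbar m^{k+1}Q_i$, which proves the second claim.

For the last claim, \eqref{eq:trace} gives
\[
\sJ_v=\chi\big(X(v),m^{-d}\Lambda(m\cT^\vee)\,\sG_-\sG_+\big).
\]
The scalars $\kappa_n$ are invariant under $m\mapsto1/(\hbar m)$. So is $m^{-d}\Lambda(m\cT^\vee)$, because $\cT^\vee=\hbar\cT$ and $\det\cT^\vee=\hbar^d$.
\end{proof}

Up to the normalization of the oscillators, $\sS_i(z)$ is a screening current of the deformed W-algebra of \cite{FR98,KP} with parameters $m^{-1}$ and $\hbar m$. The substitution $Q\mapsto Q'$ accounts for its zero mode. That $qq$-characters commute with screenings goes back to the gauge-theoretic arguments of \cite{Nek,KP}. Algorithmic constructions of such fields without derivative terms are given in \cite{FJM,As}. The derivation above is representation-theoretic and applies to every framing, including those for which derivative terms occur.
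\end{para}

\end{document}
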